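\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ep}{\varepsilon}

\title[Semistable potentials]{Semistability for noncommutative del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative del Pezzo surfaces, Calabi-Yau algebras, quivers with potential, geometric invariant theory, Golod-Shafarevich inequality}

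\begin{document}

\begin{abstract}
  We prove that the potential of every noncommutative del Pezzo surface is semistable for one explicit character. Hence all surfaces of a given type define points of a single projective quotient of the kind proposed by Abdelgadir, Okawa, and Ueda. The result extends to a large class of three-dimensional Calabi-Yau algebras of polynomial growth. It rests on a Golod-Shafarevich inequality valid for every quiver with potential.
\end{abstract}

\maketitle

\section{Introduction}

Many compact moduli spaces start from the fact that the good objects are semistable. The model statement is due to Mumford \cite[Proposition 4.2]{MFK}.

\begin{theorem}
  A smooth complex hypersurface of degree at least three in \(\mathbf P^n\) is stable for the action of \(\operatorname{SL}_{n+1}\).
\end{theorem}

Here semistability has a short explanation: the discriminant is an invariant which vanishes on no smooth hypersurface. When no such invariant is at hand, one has to confront the Hilbert-Mumford criterion directly. A good example is the following result of Fedorchuk \cite{Fedorchuk}.

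\begin{theorem} \label{theorem: Fedorchuk}
  Let \(f_1,\ldots,f_n\) be a regular sequence of forms of the same degree, at least two, in \(\mathbf C[x_1,\ldots,x_n]\). Then the Macaulay dual generator of the quotient ring is semistable for \(\operatorname{SL}_n\).
\end{theorem}

For quadrics, this is already a statement in noncommutative geometry. The Koszul dual of the quotient ring is an Artin-Schelter regular algebra, and the dual generator is its superpotential. Noncommutative planes and quadric surfaces are also described by potentials \cite{BP,VdB}. Abdelgadir, Okawa, and Ueda proposed to compactify their moduli by taking a quotient of the space of all potentials, and they computed the answer for the plane \cite{AOUplane}.

\begin{theorem}
  Over \(\mathbf C\), the quotient of \(\mathbf P(\mathbf C^3 \otimes \mathbf C^3 \otimes \mathbf C^3)\) by \(\operatorname{SL}_3 \times \operatorname{SL}_3 \times \operatorname{SL}_3\) is the weighted projective plane \(\mathbf P(6,9,12)\). It receives a birational morphism from a compact moduli space of genus one curves with two line bundles of degree three.
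\end{theorem}

The same recipe makes sense for any del Pezzo surface. A helix on the surface gives a quiver \(Q\). A potential on \(Q\) is regular if the simple modules over its Jacobi algebra have resolutions of the expected shape, and the regular potentials are the noncommutative del Pezzo surfaces of type \(Q\). For cubic surfaces, the quotient is a toric variety depending on a character, and it is shown in \cite{AOUcubic} to parametrize a class of regular potentials birationally. Okawa and Ueda give a birational description of the moduli stack for every type \cite{OU}.

A birational statement leaves a basic question open. Can one choose the character so that \emph{no} noncommutative surface is thrown away as unstable? For the plane, one can consult the classification of orbits used in \cite{AOUplane}. To our knowledge, the question has not been settled in general. We answer it affirmatively, without any classification.

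\begin{theorem} \label{theorem: intro}
  Let \(Q\) be the quiver of a geometric helix of vector bundles on a del Pezzo surface. Write \(r_i\) for the rank of the bundle at the vertex \(i\) and \(V_{ij}\) for the span of the arrows from \(i\) to \(j\). Over any algebraically closed field, every regular potential on \(Q\) is semistable for the character
  \begin{displaymath}
    \chi = \prod_{i,j} (\det V_{ij})^{r_i r_j}.
  \end{displaymath}
\end{theorem}

\noindent
See Corollary~\ref{corollary: del Pezzo} for the precise statement. No noetherian hypothesis is imposed.

Theorem~\ref{theorem: intro} is an application of a statement about graded Calabi-Yau algebras of dimension three, Theorem~\ref{theorem: main}. There the ranks are read off from the Hilbert series. Besides polynomial growth, we ask either that the algebra be prime and noetherian of Gelfand-Kirillov dimension at least two, or that its grading satisfy a linear condition known in physics as anomaly cancellation. The growth hypothesis is necessary, see Example~\ref{example: unstable}. We do not know how to remove the other one, and we prove nothing in higher dimension.

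The main tool is an inequality for the Hilbert series of an arbitrary Jacobi algebra, Theorem~\ref{theorem: inequality}. It descends from the inequality of Golod and Shafarevich \cite{GS} and its filtered form due to Vinberg \cite{Vinberg}. Iyudu and Smoktunowicz \cite{ISm} and Iyudu and Shkarin \cite{ISh} showed that the syzygy carried by a potential improves the estimate. See \cite[Appendix A]{BW} for formal potentials and \cite{CT} for the Golod-Shafarevich method on quivers. The sharp form in \cite{ISh} compares a potential with one whose standard complex is exact. That route is closed to us, since we want to show that an unstable linear space of potentials has no such member. Instead we evaluate the bimodule complex of the diagonal on large modules with small socle, and then average over these modules.

\subsection{Conventions}
The field \(k\) is algebraically closed, of any characteristic. Quivers are finite. Paths compose from right to left, so an arrow \(a\) lies in \(e_{t(a)} kQ e_{s(a)}\). Vectors indexed by the vertices are rows, and \(|x| = \sum_i x_i\). The letter \(u\) denotes a real number with \(0 < u < 1\), and \(\ep = 1-u\). Unless we say otherwise, limits and \(O\)-terms refer to \(u \to 1\).

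\section{Background on quivers with potential}

\subsection{Jacobi algebras and the diagonal}

A \textbf{potential} \(W\) on a quiver \(Q\) is a finite linear combination of cycles of length at least two, taken up to rotation. Its \textbf{support} is the set of cycles with nonzero coefficient. The cyclic derivatives are defined by
\begin{displaymath}
  \partial_a (a_1 \cdots a_n) = \sum_{j \,:\, a_j = a} a_{j+1} \cdots a_n a_1 \cdots a_{j-1},
\end{displaymath}
and the \textbf{Jacobi algebra} is \(A = kQ/(\partial_a W : a \in Q_1)\). For each vertex \(i\) we have
\begin{equation} \label{equation: syzygy}
  \sum_{t(a) = i} a \, \partial_a W = \sum_{s(a) = i} (\partial_a W) \, a
\end{equation}
in \(kQ\), because both sides list the rotations of \(W\) which are based at \(i\).

Following Ginzburg \cite{Ginzburg}, consider the projective bimodules
\begin{align*}
  P_0 &= \bigoplus_i Ae_i \otimes_k e_iA, & P_1 &= \bigoplus_a Ae_{t(a)} \otimes_k e_{s(a)}A, \\
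  P_2 &= \bigoplus_a Ae_{s(a)} \otimes_k e_{t(a)}A, & P_3 &= \bigoplus_i Ae_i \otimes_k e_iA.
\end{align*}
Denote their generators by \([i]\), \([a]\), \([a^*]\), and \([i^*]\), respectively. Let \(D \colon kQ \to P_1\) be the derivation with \(D(e_i) = 0\) and \(D(a) = [a]\). Define \(d_j \colon P_j \to P_{j-1}\) by
\begin{align*}
  d_1 [a] &= a[s(a)] - [t(a)]a, \\
  d_2 [a^*] &= D(\partial_a W), \\
  d_3 [i^*] &= \sum_{t(a) = i} a[a^*] - \sum_{s(a) = i} [a^*]a.
\end{align*}
For a left \(A\)-module \(M\), put \(C(M) = P_\bullet \otimes_A M\). Let \(\pi \colon C_0(M) \to M\) be the action map.

\begin{lemma} \label{lemma: complex}
  For every potential and every \(M\), the sequence \(C(M)\) is a complex, and
  \begin{displaymath}
    C_2(M) \to C_1(M) \to C_0(M) \overset{\pi}{\to} M \to 0
  \end{displaymath}
  is exact.
\end{lemma}

\begin{proof}
  For a path \(f\) from \(i\) to \(j\), the sum \(d_1 D(f)\) telescopes to \(f[i] - [j]f\). Thus \(d_1d_2 = 0\). Applying \(D\) to \eqref{equation: syzygy}, and using that \(\partial_a W\) vanishes in \(A\), gives \(d_2d_3 = 0\). The sequence \(P_2 \to P_1 \to P_0 \to A \to 0\) is the usual exact sequence attached to generators and relations. All its terms are projective as right modules, so it stays exact after applying \(- \otimes_A M\).
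\end{proof}

\subsection{Hilbert series and ranks}

Given \(w \colon Q_1 \to \Z\), the \textbf{weight} of a path is the sum of the weights of its arrows. To \(w\) and an integer \(c\) we attach a matrix and a quadratic form,
\begin{align*}
  p_{w,c}(u) &= (1-u^c) I - \sum_a u^{w(a)} E_{t(a),s(a)} + \sum_a u^{c-w(a)} E_{s(a),t(a)}, \\
  q_{w,c}(x) &= c \sum_i x_i^2 - \sum_a \big(c - 2w(a)\big) x_{s(a)} x_{t(a)}.
\end{align*}
Here the \(E_{j,i}\) are the matrix units. The form is linear in the pair \((w,c)\). Expanding at \(u = 1\) shows that, uniformly in \(x\),
\begin{equation} \label{equation: expansion}
  x \, p_{w,c}(u) \, x^T = \ep \, q_{w,c}(x) + O(\ep^2 \|x\|^2).
\end{equation}

Now fix a grading \(\deg \colon Q_1 \to \Z_{>0}\) and an integer \(\ell > 0\). Let \(\W\) be the space of potentials of degree \(\ell\), and abbreviate \(p = p_{\deg,\ell}\) and \(q = q_{\deg,\ell}\). For \(W \in \W\) the algebra \(A\) is graded. So is \(P_\bullet\), once \([a]\), \([a^*]\), and \([i^*]\) are given the degrees \(\deg a\), \(\ell - \deg a\), and \(\ell\).

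\begin{definition}
  A potential \(W \in \W\) is \textbf{regular} if, for each vertex \(i\), the simple module \(S_i\) has a graded projective resolution with the same terms as \(C(S_i)\).
\end{definition}

This holds whenever \(P_\bullet\) is a resolution of \(A\), which is the Calabi-Yau condition \cite{Ginzburg,Bocklandt}. It is also the shape of resolution required of an AS-regular algebra of type \(Q\) in \cite{AOUcubic}.

We use regularity only through one consequence. Let \(H(u)\) be the matrix with entries \(H_{ji} = \sum_n \dim (e_jA_ne_i) u^n\). Taking Euler characteristics of the resolutions gives
\begin{equation} \label{equation: Hilbert}
  H(u) \, p(u) = I.
\end{equation}
Resolutions of the right simple modules give \(pH = I\) instead, so the side does not matter.

Assume that \(W\) is regular and that \(A\) has polynomial growth. Put
\begin{displaymath}
  \alpha_i(u) = \sum_n \dim(A_n e_i) u^n.
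\end{displaymath}
By \eqref{equation: Hilbert}, \(\alpha p = (1,\ldots,1)\). Thus the \(\alpha_i\) are rational functions over \(\mathbf Q\), and their series converge for \(u < 1\). Let \(m\) be the order of the pole of \(|\alpha|\) at \(1\). It is the Gelfand-Kirillov dimension of \(A\), see \cite{RR}.

\begin{definition}
  The \textbf{rank vector} of \(A\) is \(r = \lim \ep^m \alpha(u)\). It is nonzero and has nonnegative rational entries. The grading is \textbf{anomaly-free} if \(r\) lies in the radical of \(q\).
\end{definition}

Written out, the condition says that \(2r_i = \sum_a (1 - 2\deg(a)/\ell) \, r_j\) for all \(i\). The sum is over the arrows at \(i\), with \(j\) the other end and loops counted twice. This is anomaly cancellation for a quiver gauge theory with ranks \(r\).

\begin{lemma} \label{lemma: ranks}
  Assume that \(m \geq 2\). Then \(q(r) = 0\). If moreover \(\alpha = \phi \, r + O(\ep^{2-m})\) for a scalar function \(\phi\), then the grading is anomaly-free.
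\end{lemma}

\begin{proof}
  We have \(\alpha p \alpha^T = |\alpha|\). Multiply by \(\ep^{2m-1}\) and let \(u \to 1\). By \eqref{equation: expansion} the left side tends to \(q(r)\), while the right side tends to zero.

  For the second claim, note that \(\ep^m\phi \to 1\). From \(\alpha p = (1,\ldots,1)\) we get \(\phi \, rp = O(\ep^{2-m})\), and so \(rp = O(\ep^2)\). That is, \(rp(1) = rp'(1) = 0\). Differentiating the identity \(p(u)^T = -u^\ell p(u^{-1})\) gives \(p'(1)^T = p'(1) - \ell p(1)\). Hence \(rp'(1)^T = 0\) as well. Since \(q(x) = -x p'(1) x^T\), the vector \(r\) is in the radical.
\end{proof}

We give a name to the hypotheses of the main theorem.

\begin{definition}
  A potential \(W \in \W\) is \textbf{poised} if it is regular, \(A\) has polynomial growth, and one of the following holds:
  \begin{enumerate}
  \item[(a)] the grading is anomaly-free, or
  \item[(b)] \(A\) is prime and noetherian, and \(m \geq 2\).
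  \end{enumerate}
\end{definition}

Condition (b) covers the Calabi-Yau Jacobi algebras which are graded noncommutative crepant resolutions of threefold singularities. Condition (a) depends only on \(Q\), \(\deg\), and \(\ell\), by \eqref{equation: Hilbert}.

\subsection{Semistability}

Let \(V\) be the span of the arrows. The reductive group
\begin{displaymath}
  G = \prod_{i,j,n} \operatorname{GL}(e_j V_n e_i)
\end{displaymath}
acts on \(\W\). Potentials in one orbit have isomorphic graded Jacobi algebras, compatibly with the idempotents. For a vector \(r\) of nonnegative integers, set
\begin{displaymath}
  \chi_r(g) = \prod_{i,j,n} \det\big(g \,|\, e_jV_ne_i\big)^{r_ir_j}.
\end{displaymath}
If \(r\) is rational, we first clear denominators. A potential \(W\) is \textbf{\(\chi_r\)-semistable} if some polynomial function on \(\W\), transforming by a positive power of \(\chi_r\), does not vanish at \(W\). The quotient
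\begin{displaymath}
  \overline{M}_r = \operatorname{Proj} \bigoplus_{n \geq 0} k[\W]^{G,\chi_r^n}
\end{displaymath}
is projective. Indeed, scaling each arrow according to its degree scales \(\W\), so the only invariant functions are the constants.

\begin{lemma} \label{lemma: King}
  A potential \(W\) is \(\chi_r\)-semistable if and only if the following holds. For all \(g \in G\), and all \(w \colon Q_1 \to \Z\) for which every cycle in the support of \(gW\) has nonnegative weight,
  \begin{displaymath}
    \sum_a w(a) \, r_{s(a)} r_{t(a)} \geq 0.
  \end{displaymath}
\end{lemma}

\begin{proof}
  By the Hilbert-Mumford criterion \cite[Proposition 2.5]{King}, semistability means that \(\langle \chi_r, \lambda \rangle \geq 0\) for each one-parameter subgroup \(\lambda\) such that \(\lim_{z \to 0} \lambda(z) W\) exists. After conjugating, \(\lambda(z)\) multiplies each arrow \(a\) by some \(z^{w(a)}\). The limit exists exactly when the cycles in the support have nonnegative weight, and the pairing is the displayed sum.
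\end{proof}

Quotients of spaces of couplings also occur in physics, as spaces of exactly marginal deformations \cite{GKSTW}.

\section{Background on noncommutative del Pezzo surfaces}

\subsection{Helices and slopes}

Let \(X\) be a complex del Pezzo surface of degree \(d = K_X^2\). A sequence \((E_n)_{n \in \Z}\) of vector bundles is a \textbf{geometric helix} of period \(N\) if
\begin{itemize}
\item any \(N\) consecutive terms form a full exceptional collection,
\item \(E_{n+N} = E_n \otimes \omega_X^{-1}\) for all \(n\), and
\item \(\operatorname{Ext}^{>0}(E_i,E_j) = 0\) for all \(i \leq j\).
\end{itemize}
The rolled-up helix algebra is
\begin{displaymath}
  B = \bigoplus_{i=1}^N \bigoplus_{j \geq i} \Hom(E_i,E_j).
\end{displaymath}
It has one primitive idempotent for each class in \(\Z/N\).

\begin{theorem}[{\cite[Theorem 3.6]{BS}, \cite[Theorem 4.2.1]{dTVdB}}] \label{theorem: helix}
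  The algebra \(B\) is Calabi-Yau of dimension three. It is the Jacobi algebra of a quiver \(Q\) with a potential whose cycles wind once around the helix, and \(P_\bullet\) is a resolution of \(B\).
\end{theorem}

Write \(\rho_n = \rk E_n\) and \(\mu_n = -K_X \cdot c_1(E_n)/\rho_n\). Riemann-Roch gives
\begin{equation} \label{equation: RR}
  \chi(E_i,E_j) = \rho_i\rho_j \left( \frac{\nu^2}{2d} + \frac{\nu}{2} + \kappa_{ij} \right), \qquad \nu = \mu_j - \mu_i.
\end{equation}
Here \(\kappa_{ij} = \kappa_{ji}\) depends only on \(i\) and \(j\) modulo \(N\). It collects the discriminants of the two bundles and the square of the component of \(c_1(E_j)/\rho_j - c_1(E_i)/\rho_i\) orthogonal to \(K_X\).

\begin{lemma}
  If \(i < j\) and \(\Hom(E_i,E_j) \neq 0\), then \(\mu_i < \mu_j\).
\end{lemma}

\begin{proof}
  For \(0 < j-i < N\) we have \(\chi(E_j,E_i) = 0\), so \eqref{equation: RR} yields
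  \begin{displaymath}
    \dim \Hom(E_i,E_j) = \rho_i\rho_j(\mu_j - \mu_i).
  \end{displaymath}
  This settles these cases and shows that the slopes are nondecreasing. For \(j - i \geq N\), it follows that \(\mu_j \geq \mu_{i+N} = \mu_i + d\).
\end{proof}

Put \(L = \rho_1 \cdots \rho_N\) and give \(\Hom(E_i,E_j)\) the degree \(L(\mu_j - \mu_i)\). The arrows of \(Q\) then have positive integral degrees. With \(\ell = Ld\), the space \(\W\) is spanned by the cycles which wind once around the helix.

\begin{definition}
  A triple \((Q,\deg,\ell)\) obtained in this way is of \textbf{del Pezzo type}. A \textbf{noncommutative del Pezzo surface of type \(Q\)} over \(k\) is given by a regular potential \(W \in \W\) with coefficients in \(k\).
\end{definition}

\begin{proposition} \label{proposition: del Pezzo is poised}
  Every regular potential of del Pezzo type is poised. Its rank vector is a positive multiple of \(\rho = (\rho_1,\ldots,\rho_N)\).
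\end{proposition}

\begin{proof}
  By \eqref{equation: Hilbert} and Theorem~\ref{theorem: helix}, the algebras \(A\) and \(B\) have the same matrix Hilbert series. In particular \(A\) has polynomial growth. The entry \(H_{ji}\) is the sum of the numbers \eqref{equation: RR}, multiplied by \(u^{L\nu}\), as \(\nu\) runs over an arithmetic progression \(\nu_0, \nu_0 + d, \ldots\)

  Write \(u^L = e^{-\sigma}\), so that \(\sigma \sim L\ep\). The function
  \begin{displaymath}
    \sum_\nu e^{-\sigma\nu} - \frac{1}{d\sigma} = \frac{e^{-\sigma\nu_0}}{1 - e^{-\sigma d}} - \frac{1}{d\sigma}
  \end{displaymath}
  is holomorphic at \(\sigma = 0\). Differentiating it once and twice, we find
  \begin{displaymath}
    H_{ji} = \rho_i\rho_j \left( \frac{1}{d^2\sigma^3} + \frac{1}{2d\sigma^2} \right) + O(\ep^{-1}).
  \end{displaymath}
  Summing over \(j\) shows that \(m = 3\) and that \(r\) is a positive multiple of \(\rho\). It also shows that \(\alpha = \phi \, r + O(\ep^{-1})\) for a scalar function \(\phi\). Now apply Lemma~\ref{lemma: ranks}.
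\end{proof}

\subsection{Two examples}

\begin{example} \label{example: cubic}
  The quiver used for cubic surfaces in \cite{AOUcubic} has three blocks of three vertices. There is one arrow from each vertex to each vertex of the cyclically next block, and all ranks are one. A cycle in \(\W\) is a choice of one vertex from each block. So a potential is a \(3 \times 3 \times 3\) array \((W_{ijl})\), and the \(27\) arrows correspond to the \(27\) lines of the array parallel to its axes. The group \(G\) is a torus, and \(\chi_\rho\) is the product of its coordinates.
\end{example}

\begin{example} \label{example: unstable}
  Take loops \(x_1,y_1,\ldots,x_g,y_g,z\) of degree one at a single vertex, and let \(W = z\sum_i [x_i,y_i]\). The Jacobi algebra is the polynomial ring in \(z\) over \(k\langle x_i,y_i \rangle/(\sum_i [x_i,y_i])\), and \(W\) is regular. Give \(z\) weight \(2\) and the other loops weight \(-1\). Every cycle of \(W\) has weight zero, while the weights of the arrows sum to \(2 - 2g\). Thus \(W\) is unstable for \(g \geq 2\). These are exactly the cases of exponential growth.
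\end{example}

\section{Semistability of regular potentials}

\subsection{Filtrations and test modules} \label{subsection: test modules}

In this subsection and the next, \(W\) is an arbitrary potential. It need not be homogeneous or regular. We fix weights \(w \colon Q_1 \to \Z_{>0}\) and an integer \(c > 0\) such that every cycle in the support of \(W\) has weight at least \(c\).

For \(\lambda \in \Z\), let \(F^\lambda A\) be the span of the paths of weight at least \(\lambda\). These are ideals of finite codimension, and \(F^\lambda A \cdot F^{\lambda'} A \subseteq F^{\lambda+\lambda'}A\). The algebra \(\gr A\) is generated by the idempotents and the classes \(\bar a \in \gr^{w(a)} A\) of the arrows. Set
\begin{displaymath}
  b_i(\lambda) = \dim (\gr^\lambda A) e_i, \qquad \beta_i(u) = \sum_{\lambda \geq 0} b_i(\lambda) u^\lambda.
\end{displaymath}

\begin{definition}
  For \(n \geq 0\), the \textbf{\(n\)-th test module} is the left module
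  \begin{displaymath}
    M_n = \Hom_k(A/F^{n+1}A, k), \qquad (a\varphi)(y) = \varphi(ya).
  \end{displaymath}
  We filter it by letting \(F^{-j}M_n\) consist of the functionals which vanish on the image of \(F^{j+1}A\).
\end{definition}

We have \(a F^\lambda M_n \subseteq F^{\lambda + w(a)} M_n\). The nonzero graded pieces are \(\gr^{-j} M_n = (\gr^j A)^*\) with \(0 \leq j \leq n\). Hence the Hilbert series of \(\gr(e_iM_n)\) is
\begin{displaymath}
  \eta_{n,i}(u) = \sum_{j=0}^n b_i(j) u^{-j}.
\end{displaymath}

Write \(M = M_n\) and \(C = C(M)\). Each \(C_j\) is a sum of tensor products of filtered spaces. We give it the tensor product filtration, shifted so that \([i]\), \([a]\), \([a^*]\), and \([i^*]\) have weights
\begin{displaymath}
  0, \qquad w(a), \qquad c - w(a), \qquad c.
\end{displaymath}
The maps \(d_1\) and \(d_3\) visibly preserve the filtration. So does \(d_2\), because every path in \(\partial_aW\) has weight at least \(c - w(a)\). For \(\lambda \in \Z\), we obtain a complex of finite-dimensional spaces
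\begin{displaymath}
  C^{(\lambda)} = C/F^{\lambda+1}C,
\end{displaymath}
which vanishes for \(\lambda \ll 0\). We can control all of its homology except in degree two.

\begin{lemma} \label{lemma: low homology}
  We have \(H_0(C^{(\lambda)}) \cong M/F^{\lambda+1}M\) and \(H_1(C^{(\lambda)}) = 0\).
\end{lemma}

\begin{proof}
  The map \(\pi\) sends \(F^{\lambda+1}C_0\) onto \(F^{\lambda+1}M\), which gives the first claim.

  Let \(\iota \colon M \to C_0\) send \(\varphi \in e_iM\) to \([i]\varphi\). The space \(F^{\lambda+1}C_0\) is spanned by elements \(y = f[i]\varphi\), where \(f\) is a path starting at \(i\) and \(\varphi \in F^{\lambda+1-w(f)}(e_iM)\). For such an element,
  \begin{displaymath}
    y - \iota\pi(y) = d_1\big(D(f)\varphi\big), \qquad D(f)\varphi \in F^{\lambda+1}C_1.
  \end{displaymath}
  By linearity, \(F^{\lambda+1}C_0 \cap \ker\pi = d_1(F^{\lambda+1}C_1)\).

  Now suppose that \(x \in C_1\) satisfies \(d_1x \in F^{\lambda+1}C_0\). Then \(d_1x = d_1x'\) for some \(x' \in F^{\lambda+1}C_1\). By Lemma~\ref{lemma: complex}, \(x - x'\) lies in the image of \(d_2\). So \(x\) is a boundary in \(C^{(\lambda)}\).
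\end{proof}

The next bound is the reason for our choice of modules. It does not depend on \(n\).

\begin{lemma} \label{lemma: top homology}
  We have \(\dim H_3(C^{(\lambda)}) \leq \dim A/F^{\lambda-c+1}A\).
\end{lemma}

\begin{proof}
  For a filtered map between finite-dimensional filtered spaces, the dimension of the kernel is at most that of the kernel of the associated graded map. It is therefore enough to show, for each \(j \leq \lambda\), that the kernel of \(\gr^j d_3\) embeds in \(\gr^{j-c}A\).

  Let \(T = \gr A/\gr^{>n}A\), a right module over \(\gr A\). Identify \(x[i^*]\varphi\) with the map \(y \mapsto \varphi(y)x\). This identifies \(\gr^jC_3\) with the space of linear maps
  \begin{displaymath}
    f \colon T \to \gr A
  \end{displaymath}
  which raise weight by \(j - c\) and commute with right multiplication by the idempotents. Under the same identification for \(C_2\), the \([a^*]\)-component of \((\gr d_3)(f)\) is
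  \begin{displaymath}
    y \longmapsto f(y)\bar a - f(y\bar a), \qquad y \in Te_{t(a)}.
  \end{displaymath}
  So \(f\) is in the kernel exactly when it is a homomorphism of right modules. Since \(T\) is generated by \(1\), such a map is determined by \(f(1) \in \gr^{j-c}A\).
\end{proof}

\subsection{A Golod-Shafarevich inequality}

\begin{theorem} \label{theorem: inequality}
  Let \(W\), \(w\), and \(c\) be as in Section~\ref{subsection: test modules}. At every \(u \in (0,1)\) where the series \(\beta_i\) converge,
  \begin{displaymath}
    \beta(u) \, p_{w,c}(u) \, \beta(u)^T \geq (1-u^c) \, |\beta(u)|.
  \end{displaymath}
\end{theorem}

\begin{proof}
  Compute the Euler characteristic of \(C^{(\lambda)}\) from its homology and discard the nonnegative term \(\dim H_2\). Lemmas~\ref{lemma: low homology} and~\ref{lemma: top homology} give
  \begin{displaymath}
    \sum_{j=0}^3 (-1)^j \dim C_j^{(\lambda)} \geq \dim M_n/F^{\lambda+1}M_n - \dim A/F^{\lambda-c+1}A.
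  \end{displaymath}
  Multiply by \((1-u)u^\lambda\) and sum over \(\lambda \in \Z\). For each filtered space \(U\) appearing here, this turns \(\dim U/F^{\lambda+1}U\) into the Hilbert series of \(\gr U\). For \(C_0, \ldots, C_3\) these series are
  \begin{gather*}
    \sum_i \beta_i\eta_{n,i}, \qquad \sum_a u^{w(a)}\beta_{t(a)}\eta_{n,s(a)}, \\
    \sum_a u^{c-w(a)}\beta_{s(a)}\eta_{n,t(a)}, \qquad u^c\sum_i\beta_i\eta_{n,i},
  \end{gather*}
  and they all converge. We arrive at
  \begin{equation} \label{equation: one test module}
    \beta \, p_{w,c} \, \eta_n^T \geq |\eta_n| - u^c|\beta|.
  \end{equation}

  Finally, average \eqref{equation: one test module} over \(n \geq 0\) with the weights \((1-u^2)u^{2n}\), which sum to one. Since
  \begin{displaymath}
    (1-u^2)\sum_{n \geq 0} u^{2n}\eta_{n,i}(u) = \sum_{j \geq 0} b_i(j)u^{-j}u^{2j} = \beta_i(u),
  \end{displaymath}
  the result is the stated inequality.
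\end{proof}

\begin{remark}
  Take one vertex, two loops of weight one, and \(c = 4\). Wherever \(\beta\) converges, the inequality reads \(\beta \geq (1+u^2)/(1-u)^2\). This recovers the theorem of \cite{ISm} that such Jacobi algebras are infinite-dimensional. For equal weights, the bound in \cite{ISh} is sharper. What we need is that Theorem~\ref{theorem: inequality} holds for all positive weights and all quivers.
\end{remark}

\subsection{Perturbing the grading} \label{subsection: perturbing}

We return to a regular potential \(W \in \W\) whose Jacobi algebra has polynomial growth. Let \(w \colon Q_1 \to \Z\) be arbitrary, and put \(\omega = \max_a |w(a)|\). For an integer \(J > \omega\), define
\begin{displaymath}
  w_J = w + J\deg.
\end{displaymath}
Then \(w_J(a) \geq \deg a > 0\) for each arrow. Let \(F\) and \(\beta\) be the filtration and the series attached to \(w_J\). Each \(F^\lambda A\) is a graded subspace, being spanned by paths.

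\begin{lemma} \label{lemma: sandwich}
  The series \(\beta_i\) converge on \((0,1)\), and \((J\ep)^m\beta(u)\) is bounded as \(u \to 1\). Each of its limit points \(x\) satisfies
  \begin{displaymath}
    (1+\omega/J)^{-m} r_i \leq x_i \leq (1-\omega/J)^{-m} r_i.
  \end{displaymath}
\end{lemma}

\begin{proof}
  A path of degree \(n\) has at most \(n\) arrows. So its \(w_J\)-weight lies between \((J-\omega)n\) and \((J+\omega)n\), and the filtration on \(A_n\) can only jump in this range. Hence
  \begin{displaymath}
    \alpha_i(u^{J+\omega}) \leq \beta_i(u) \leq \alpha_i(u^{J-\omega}).
  \end{displaymath}
  It remains to note that \(\ep^m\alpha_i(u^e) \to e^{-m}r_i\) for every \(e > 0\).
\end{proof}

For prime noetherian algebras we can say more. We first recall a standard consequence of Goldie's theorem.

\begin{lemma} \label{lemma: Goldie}
  Let \(X\) and \(Y\) be finitely generated projective left modules of the same Goldie rank over a prime noetherian ring \(A\). Then \(X\) embeds in \(Y\).
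\end{lemma}

\begin{proof}
  Choose \(f \colon X \to Y\) whose kernel has least rank, and suppose that the kernel is nonzero. Then \(f(X)\) has smaller rank than \(Y\), so \(f(X) \cap U = 0\) for some nonzero submodule \(U \subseteq Y\). Pick \(\theta \colon X \to A\) with \(\theta(\ker f) \neq 0\). By primeness, \(\theta(\ker f) y \neq 0\) for some \(y \in U\). Put \(g(x) = \theta(x)y\). Then \(\ker(f+g) = \ker f \cap \ker g\) has smaller rank than \(\ker f\), a contradiction.
\end{proof}

\begin{lemma} \label{lemma: prime case}
  If \(A\) is prime and noetherian, then each limit point \(x\) in Lemma~\ref{lemma: sandwich} is a positive multiple of \(r\).
\end{lemma}

\begin{proof}
  Let \(\delta_i > 0\) be the Goldie rank of \(Ae_i\), and fix vertices \(i\) and \(j\). By Lemma~\ref{lemma: Goldie}, there is an injection
  \begin{displaymath}
    (Ae_i)^{\delta_j} \to (Ae_j)^{\delta_i}.
  \end{displaymath}
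  It is right multiplication by a matrix with entries in \(A_{\leq e}\) for some \(e\). So it raises degree by at most \(e\), and it preserves the filtration \(F\). Put
  \begin{displaymath}
    R_i(n) = \dim A_{\leq n}e_i, \qquad B_i(n) = \dim(A/F^{n+1}A)e_i.
  \end{displaymath}
  The generating functions of these sequences are \(\alpha_i/\ep\) and \(\beta_i/\ep\). As \(w_J \geq \deg\), the ideal \(F^{n+1}A\) contains \(A_{>n}\). Apply the injection to the elements of degree at most \(n\), and then to those among them which lie in \(F^{n+1}\). This gives
  \begin{align*}
    \delta_j R_i(n) &\leq \delta_i R_j(n+e), \\
    \delta_j\big(R_i(n) - B_i(n)\big) &\leq \delta_i\big(R_j(n+e) - B_j(n)\big).
  \end{align*}
  Multiply by \(\ep^{m+1}u^n\), sum over \(n \geq 0\), and let \(u \to 1\) along the sequence defining \(x\). We get
  \begin{displaymath}
    \delta_jr_i \leq \delta_ir_j, \qquad \delta_j(r_i - J^{-m}x_i) \leq \delta_i(r_j - J^{-m}x_j).
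  \end{displaymath}
  Exchanging \(i\) and \(j\) shows that both are equalities. Thus \(r\) and \(x\) are both proportional to \(\delta\). Finally, \(x\) is nonnegative and nonzero by Lemma~\ref{lemma: sandwich}.
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{theorem: main}
  Let \(W \in \W\) be a poised potential with rank vector \(r\). Then \(W\) is \(\chi_r\)-semistable.
\end{theorem}

\begin{proof}
  Every \(gW\) is poised, with the same rank vector. So, by Lemma~\ref{lemma: King}, it suffices to take \(w \colon Q_1 \to \Z\) giving nonnegative weight to each cycle in the support of \(W\), and to show that
  \begin{displaymath}
    q_{w,0}(r) = 2\sum_a w(a)\,r_{s(a)}r_{t(a)} \geq 0.
  \end{displaymath}

  Let \(J > \omega\), and keep the notation of Section~\ref{subsection: perturbing}. Each cycle in the support has \(w_J\)-weight at least \(J\ell\). Theorem~\ref{theorem: inequality} and \eqref{equation: expansion} give
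  \begin{displaymath}
    0 \leq \beta \, p_{w_J,J\ell} \, \beta^T = \ep\, q_{w_J,J\ell}(\beta) + O(\ep^2\|\beta\|^2),
  \end{displaymath}
  where \(J\) is held fixed. Multiply by \(J^{2m}\ep^{2m-1}\), and pass to a limit point \(x^{(J)}\) of \((J\ep)^m\beta\). Since \(q_{w_J,J\ell} = q_{w,0} + Jq\), we obtain
  \begin{equation} \label{equation: key}
    q_{w,0}(x^{(J)}) + J\,q(x^{(J)}) \geq 0.
  \end{equation}

  Suppose first that the grading is anomaly-free, and let \(J \to \infty\). By Lemma~\ref{lemma: sandwich}, \(x^{(J)} - r = O(J^{-1})\). As \(r\) lies in the radical of \(q\),
  \begin{displaymath}
    q(x^{(J)}) = q(x^{(J)} - r) = O(J^{-2}).
  \end{displaymath}
  So the left side of \eqref{equation: key} tends to \(q_{w,0}(r)\), which is therefore nonnegative.

  Suppose instead that \(A\) is prime and noetherian with \(m \geq 2\). By Lemma~\ref{lemma: prime case}, \(x^{(J)}\) is a positive multiple of \(r\), and \(q(r) = 0\) by Lemma~\ref{lemma: ranks}. Again \eqref{equation: key} says that \(q_{w,0}(r) \geq 0\).
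\end{proof}

We can now give the precise form of Theorem~\ref{theorem: intro}.

\begin{corollary} \label{corollary: del Pezzo}
  Let \((Q,\deg,\ell)\) be of del Pezzo type, and let \(\rho\) be the vector of ranks of the helix. Then every regular potential \(W \in \W\) is \(\chi_\rho\)-semistable. Consequently, any family of potentials over a \(k\)-scheme \(T\) whose geometric fibers are regular determines a morphism from \(T\) to the projective variety \(\overline{M}_\rho\).
\end{corollary}

\begin{proof}
  The first claim follows from Proposition~\ref{proposition: del Pezzo is poised} and Theorem~\ref{theorem: main}. It holds over every algebraically closed extension of \(k\). So a family \(T \to [\W/G]\) with regular geometric fibers factors through the open semistable locus, and we compose with the quotient map.
\end{proof}

\begin{remark}
  For the quivers of three-block collections \cite{KN}, which include the plane and Example~\ref{example: cubic}, \(G\) is the whole group of graded automorphisms of \(kQ\) fixing the vertices. In general an arrow may be parallel to a longer path of the same degree, and then \(G\) is only a Levi subgroup. In that case the corollary applies to each potential in an orbit of the larger group, but the image in \(\overline{M}_\rho\) may depend on the choice.
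\end{remark}

Semistability also constrains the cycles which can make up a potential.

\begin{corollary} \label{corollary: cover}
  Let \(W\) be poised. One can assign nonnegative rational numbers to the cycles in its support so that each arrow \(a\) is traversed with total multiplicity \(r_{s(a)}r_{t(a)}\).
\end{corollary}

\begin{proof}
  Associate to each cycle the vector in \(\Z^{Q_1}\) counting its arrows. By Theorem~\ref{theorem: main} and Lemma~\ref{lemma: King}, a rational linear form which is nonnegative on the vectors of the support is nonnegative on \((r_{s(a)}r_{t(a)})_a\). The claim is now Farkas' lemma.
\end{proof}

For cubic surfaces, the quotient \(\overline{M}_\rho\) is one of the toric varieties of \cite{AOUcubic}, and we obtain a concrete statement.

\begin{corollary}
  Let \((W_{ijl})\) be the potential of a noncommutative cubic surface, as in Example~\ref{example: cubic}. Then there is a \(3 \times 3 \times 3\) array of nonnegative rational numbers which vanishes wherever \(W_{ijl}\) does, and whose \(27\) line sums all equal one.
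\end{corollary}

\begin{proof}
  Apply Corollary~\ref{corollary: cover}, with the ranks scaled to one.
\end{proof}

The converse of Theorem~\ref{theorem: main} fails. Away from characteristic three, the potential \(x^3+y^3+z^3\) is semistable and its Jacobi algebra grows exponentially. So \(\overline{M}_\rho\) can have a boundary, and we end by asking how cleanly it is separated from the regular locus.

\begin{question}
  Let \(W\) be a regular potential of del Pezzo type. Is every semistable potential in the closure of its orbit again regular?
\end{question}

A positive answer would make the regular locus a union of fibers of the quotient map. In another direction, Theorem~\ref{theorem: Fedorchuk} suggests asking whether the superpotential of a Koszul Artin-Schelter regular algebra is semistable in every dimension. Our argument does not reach that far, since a longer complex has homology in odd degrees which we cannot bound.

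\end{document}
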